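\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Linear Mixing for the\\ Stochastic Follow-the-Leader System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gaps between the $n$ particles of the stochastic follow-the-leader system of Banerjee, Budhiraja and Imon. These authors proved uniform geometric ergodicity and, for a leader with Exponential jumps, found a product stationary law and bounded the mixing time between constant multiples of $n$ and $n(\log n)^2$. We derive all of these statements from two elementary facts. First, the system forgets its initial condition as soon as the last particle passes the leader's starting point. Second, in the Exponential case the first gap is reversible, which forces this passage time to have a Gamma$(n,1)$ law. The argument also removes the logarithms: there is cutoff at time $n$, with a window of order $\sqrt n$ and a Gaussian profile.
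\end{abstract}

\section{Introduction}

\subsection{Motivation and model}
In a line of vehicles or animals, each individual typically reacts only to the one directly in front. Banerjee, Budhiraja and Imon \cite{BBI} proposed a pure jump model of such behavior, the \emph{Stochastic Follow-the-Leader system}. A leader advances along the real line at rate one, by independent steps with law $\theta$. Behind it are $n-1$ followers. Each follower jumps to a uniform point of the empty interval in front of it, at a rate equal to the length of that interval. As pointed out in \cite{BBI}, the followers obey the rule of \emph{Hammersley's process} \cite{Ham,AD}.

\subsection{Questions and challenges}
The basic question is how long the vector of gaps takes to reach equilibrium. For $\theta=\Exp(1)$, the answer given in \cite[Theorem 3.5]{BBI} is
\begin{equation}\label{eq:old}
c_1n\le \tmix\le c_2\,n(\log n)^2 ,
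\end{equation}
with constants $c_1,c_2>0$ independent of $n$.

The difficulty is that a follower with a small gap hardly moves. The upper bound in \cite{BBI} merges the gaps of two systems one at a time. It controls each merger through an auxiliary process with frozen boundaries, after excluding long runs of small gaps. The lower bound is a separate mean and variance calculation. Uniform ergodicity is obtained from a Lyapunov function, a minorization on compact sets and exponential moments of hitting times.

\subsection{Our contributions}
We work with positions rather than gaps, and then no estimate on small or large gaps is needed.
\begin{enumerate}
\item Let the leader start at $0$. What happens on $(0,\infty)$ does not depend on where the followers started (Lemma \ref{lem:couple}). So all initial conditions have merged by the time $\tau_n$ at which the last particle enters $(0,\infty)$. This gives existence and uniqueness of the stationary law, and uniform ergodicity, for every $\theta$ (Theorem \ref{thm:erg}).

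\item If $\theta=\Exp(1)$ and the first gap is $\Exp(1)$, the second particle moves exactly like a leader (Lemma \ref{lem:burke}). Induction on $n$ then yields both the product stationary law (Theorem \ref{thm:prod}) and the law of $\tau_n$ (Lemma \ref{lem:gamma}).

\item The distance to equilibrium therefore lies between two consecutive Gamma tails (Theorem \ref{thm:mix}). This implies \eqref{eq:old} and sharpens it to $\tmix=n+O(\sqrt n)$.
\end{enumerate}
These results contain Theorems 3.1, 3.2, 3.3 and 3.5 of \cite{BBI}, and no result of that paper is used. We do not revisit its functional limit theorem or its moment bounds for heavy-tailed leaders.

\subsection{Other related works}
The tools are classical. The construction from planar Poisson points, and the fact that Hammersley's process evolves autonomously on a half-line, go back to \cite{Ham,AD}. A coupling by common landing points also appears in \cite[Lemma 6.2]{BBI}, where it serves to compare the system with the frozen boundaries process. The contraction argument in Section \ref{sec:stab} is Doeblin's; see \cite[Chapter 16]{MT}.

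Lemma \ref{lem:burke} is a version of Burke's output theorem \cite{Bur}, and we prove it by the time reversal argument that Reich \cite{Rei} used for queues in tandem. Burke theorems for Hammersley's process are due to Cator and Groeneboom \cite{CG}; see also \cite{FM}. In particular, Lemma \ref{lem:gamma} is the counterpart of the fact in \cite{CG} that, in equilibrium, particles cross a fixed location at the times of a Poisson process. For independent Exponential gaps in the infinite system, see \cite{Sep}. What we add is the observation that these tools determine the mixing time of the model in \cite{BBI} almost exactly.

Cutoff for other asymmetric one-dimensional systems has been proved by different methods, for example in \cite{ES} for the totally asymmetric exclusion process with open boundaries and in \cite{LP} for the biased adjacent walk on the simplex.

\subsection{Notation}
We write $\RR_+=[0,\infty)$, $a^+=\max(a,0)$ and $\|\mu-\nu\|_\TV=\sup_A|\mu(A)-\nu(A)|$. The Exponential law with mean one is $\Exp(1)$. We let $G_k$ denote a sum of $k$ independent $\Exp(1)$ variables, so that $G_k$ has the Gamma$(k,1)$ law. The standard normal distribution function is $\Phi$.

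\section{Model Description}
Fix $n\ge2$ and a probability measure $\theta$ on $(0,\infty)$. The positions of the particles are $X_1(t)\ge\dots\ge X_n(t)$, with right-continuous paths and $X_1(0)=0$. The leader $X_1$ is a compound Poisson process with rate $1$ and jump law $\theta$. For $i\ge2$, particle $i$ jumps at rate $X_{i-1}-X_i$ to a uniform point of $(X_i,X_{i-1})$. By a one-particle system we mean the leader alone.

The gaps $Y_i=X_i-X_{i+1}$ form a Markov process $\bY=(Y_1,\dots,Y_{n-1})$ on $\RR_+^{n-1}$. We denote its transition kernel by $P^t$, so that $\mu P^t$ is the law of $\bY(t)$ when $\bY(0)$ has law $\mu$.

\section{Main Results}
The first result holds for any leader. Unlike in \cite{BBI}, $\theta$ need not have a finite mean.

\begin{theorem}\label{thm:erg}
The gap process has a unique stationary distribution $\pi_n$. Moreover, there are $\kappa<\infty$ and $\beta\in(0,1)$, depending on $n$ and $\theta$, such that
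\[
d(t):=\sup_{\mu}\|\mu P^t-\pi_n\|_\TV\le\kappa\beta^t\qquad\text{for all }t\ge0,
\]
where the supremum is over all probability measures on $\RR_+^{n-1}$.
\end{theorem}

For an Exponential leader the stationary distribution is explicit.

\begin{theorem}\label{thm:prod}
If $\theta=\Exp(1)$, then $\pi_n=\Exp(1)^{\otimes(n-1)}$.
\end{theorem}

For $\eps\in(0,1)$ put $\tmix(\eps)=\inf\{t\ge0:d(t)\le\eps\}$, and let $\tmix=\tmix(1/4)$. The main result is the following.

\begin{theorem}\label{thm:mix}
Let $\theta=\Exp(1)$. For all $n\ge2$ and $t\ge0$,
\begin{equation}\label{eq:main}
\PP(G_{n-1}>t)\le d(t)\le\PP(G_n>t).
\end{equation}
Consequently,
\begin{equation}\label{eq:linear}
\tfrac34(n-1)\le\tmix\le4n ,
\end{equation}
and, for each fixed $\eps\in(0,1)$, as $n\to\infty$,
\begin{equation}\label{eq:cutoff}
\tmix(\eps)=n+\Phi^{-1}(1-\eps)\sqrt n+o(\sqrt n).
\end{equation}
\end{theorem}

In particular, \eqref{eq:old} holds for every $n\ge2$ with $c_1=3/8$ and $c_2=4/(\log2)^2$.

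\subsection{Organization}
Section \ref{sec:coupling} couples all initial conditions. Section \ref{sec:stab} proves Theorem \ref{thm:erg}. Section \ref{sec:exp} treats the Exponential leader and proves Theorems \ref{thm:prod} and \ref{thm:mix}.

\section{Coupling Construction}\label{sec:coupling}
Take a leader path $X_1$ and Poisson point processes $\Pi_2,\dots,\Pi_n$ of unit intensity on $(0,\infty)\times\RR$, all independent. For $\by\in\RR_+^{n-1}$ we build a system $\bX^\by$ as follows. Put $X_1^\by=X_1$. For $i=2,\dots,n$, start particle $i$ at $-(y_1+\dots+y_{i-1})$ and move it by the rule
\begin{equation}\label{eq:rule}
X_i^\by(s)=u\quad\text{if }(s,u)\in\Pi_i\text{ and }X_i^\by(s-)<u<X_{i-1}^\by(s-).
\end{equation}
It stays put at all other times.

Up to time $t$, only the finitely many points in $(0,t]\times[X_n^\by(0),X_1(t)]$ can cause a jump. Almost surely no two points or leader jumps share a time, so the construction is well defined. Points fall uniformly in an interval at a rate equal to its length. Hence $\bX^\by$ is the follow-the-leader system with initial gaps $\by$. We denote its gap process by $\bY^\by$. Random initial gaps are always taken independent of $(X_1,\Pi_2,\dots,\Pi_n)$.

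In $\bX^\bo$ all particles start at $0$. Let $\tau_k$ be the time of the first jump of particle $k$ in this system, so that $X_k^\bo(t)>0$ if and only if $t\ge\tau_k$.

\begin{lemma}\label{lem:couple}
Almost surely, for all $\by$, $i$ and $t$,
\[
\big(X_i^\by(t)\big)^+=X_i^\bo(t).
\]
In particular, $\bY^\by(t)=\bY^\bo(t)$ for all $\by$ and all $t\ge\tau_n$.
\end{lemma}

\begin{proof}
The identity holds at time $0$ and is preserved by jumps of the leader. Suppose it holds just before a point $(s,u)\in\Pi_i$.

If $u\le0$, then $\bX^\bo$ does not move. In $\bX^\by$, particle $i$ can only move from a negative position to $u$, which leaves its positive part equal to $0$.

If $u>0$, then $a<u<b$ is equivalent to $a^+<u<b^+$. So by \eqref{eq:rule}, particle $i$ jumps to $u$ either in both systems or in neither.

In both cases the identity is preserved. Finally, for $t\ge\tau_n$ all coordinates of $\bX^\bo(t)$ are positive, and the identity gives $\bX^\by(t)=\bX^\bo(t)$.
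\end{proof}

\section{Stability of the Gap Process}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $p=\PP(\tau_n\le1)$. Then $p<1$, because the leader may not jump before time $1$. Also $p>0$. Indeed, a jump of particle $i$ opens a positive gap in front of particle $i+1$. So with positive probability the first $n$ jumps of $\bX^\bo$ are made by particles $1,\dots,n$ in this order, all before time $1$.

By Lemma \ref{lem:couple}, every $P^1(\by,\cdot)$ dominates the measure $\rho=\PP(\bY^\bo(1)\in\cdot\,,\ \tau_n\le1)$, which has mass $p$. Thus $P^1(\by,\cdot)=\rho+(1-p)R(\by,\cdot)$ for a Markov kernel $R$, and
\[
\|\mu P^1-\nu P^1\|_\TV\le(1-p)\|\mu-\nu\|_\TV
\]
for all probability measures $\mu,\nu$. The space of probability measures is complete in total variation, so $\mu\mapsto\mu P^1$ has exactly one fixed point $\pi_n$. For each $t$, the measure $\pi_nP^t$ is also a fixed point, and hence equals $\pi_n$. Therefore $\pi_n$ is the unique stationary distribution. Iterating the contraction gives $d(t)\le(1-p)^{\lfloor t\rfloor}$, so we may take $\beta=1-p$ and $\kappa=1/\beta$.
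\end{proof}

\section{Leader with Exponential Jump-Sizes}\label{sec:exp}
From now on $\theta=\Exp(1)$, in systems of every size.

\subsection{Stationary distribution}
The next lemma allows us to remove the leader and argue by induction.

\begin{lemma}\label{lem:burke}
Suppose that $Y_1(0)$ has law $\Exp(1)$ and is independent of the other initial gaps. Then:
\begin{enumerate}
\item[(i)] particles $2,\dots,n$, translated by $-X_2(0)$, are distributed as an $(n-1)$-particle follow-the-leader system with initial gaps $(Y_2(0),\dots,Y_{n-1}(0))$;
\item[(ii)] for each $t$, $Y_1(t)$ has law $\Exp(1)$ and is independent of $(Y_2(t),\dots,Y_{n-1}(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first gap is a Markov jump process on its own. From $a$ it jumps into $db$ at rate $q(a,b)\,db$, where
\[
q(a,b)=\begin{cases}e^{-(b-a)},& b>a\quad\text{(particle 1 jumps)},\\ 1,&0<b<a\quad\text{(particle 2 jumps)}.\end{cases}
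\]
The key point is that $e^{-a}q(a,b)=e^{-\max(a,b)}$ is symmetric in $a$ and $b$.

Fix $t>0$. A path of $Y_1$ on $[0,t]$ is specified by its successive values $a_0,\dots,a_m$ and its $m$ jump times. The joint density of these variables is
\[
e^{-a_0}\prod_{j=1}^m q(a_{j-1},a_j)\;\exp\Big(-\int_0^t(1+Y_1(s))\,ds\Big).
\]
By the symmetry, $e^{-a_0}\prod_j q(a_{j-1},a_j)=e^{-a_m}\prod_j q(a_j,a_{j-1})$. So the path and its time reversal have the same law.

Record each jump as a pair (time, size). The upward jumps of $Y_1$ are the jumps of $X_1$. They form a Poisson process on $(0,t)\times(0,\infty)$ with intensity $e^{-z}\,ds\,dz$, independent of the starting value $Y_1(0)$. The same therefore holds for the reversed path. Its starting value is $Y_1(t)$, and its upward jumps are the jumps of $X_2$, with each time $s$ replaced by $t-s$. This replacement preserves the intensity. Writing $D=X_2-X_2(0)$, we conclude that
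\begin{equation}\label{eq:burke}
\big(Y_1(t),\,(D(s))_{s\le t}\big)\ \text{ has the same law as }\ \big(Y_1(0),\,(X_1(s))_{s\le t}\big).
\end{equation}

Let $W$ consist of $Y_2(0),\dots,Y_{n-1}(0)$ and of $\Pi_3,\dots,\Pi_n$ translated in space by $-X_2(0)$. Conditionally on $(X_1,X_2)$, the translated processes are again independent unit Poisson processes, independent of those initial gaps. In particular, $W$ is independent of $(X_1,X_2)$. The translated particles $2,\dots,n$ are built from $D$ and $W$ by the rule \eqref{eq:rule}, and $D$ has the law of a leader by \eqref{eq:burke}. This proves (i). The vector $(Y_2(t),\dots,Y_{n-1}(t))$ is a function of $(D(s))_{s\le t}$ and $W$, so \eqref{eq:burke} also proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Start with independent $\Exp(1)$ gaps. By Lemma \ref{lem:burke}(i) and induction on $n$, the gaps $Y_2(t),\dots,Y_{n-1}(t)$ are independent $\Exp(1)$ variables; for $n=2$ there is nothing to check. By Lemma \ref{lem:burke}(ii), $Y_1(t)$ is $\Exp(1)$ and independent of them. So $\Exp(1)^{\otimes(n-1)}$ is stationary, and it equals $\pi_n$ by uniqueness.
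\end{proof}

\subsection{Mixing time}

\begin{lemma}\label{lem:gamma}
For $1\le k\le n$, $\tau_k$ has the same law as $G_k$.
\end{lemma}

\begin{proof}
The law of $\tau_k$ does not depend on $n\ge k$, and $\tau_1$ is $\Exp(1)$. Let $k\ge2$. In $\bX^\bo$ nothing moves before $\tau_1$. At time $\tau_1$ the gaps become $(Z,0,\dots,0)$, where $Z$ is $\Exp(1)$ and independent of $\tau_1$. By the strong Markov property and Lemma \ref{lem:burke}(i), the process $(X_2^\bo,\dots,X_n^\bo)(\tau_1+\cdot)$ is an $(n-1)$-particle system with all particles started at $0$, and it is independent of $\tau_1$. Hence $\tau_k-\tau_1$ is independent of $\tau_1$ and distributed as $\tau_{k-1}$. The claim follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
\emph{Upper bound.} Run the construction of Section \ref{sec:coupling} from initial gaps with law $\mu$ and from initial gaps with law $\pi_n$. By Lemma \ref{lem:couple}, the two gap vectors agree at time $t$ on the event $\{\tau_n\le t\}$. Hence $d(t)\le\PP(\tau_n>t)$.

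\emph{Lower bound.} The set $A=\{\by:y_{n-1}=0\}$ has $\pi_n(A)=0$ by Theorem \ref{thm:prod}. On the event $\{\tau_{n-1}>t\}$, the last two particles of $\bX^\bo(t)$ are both still at $0$. Hence $d(t)\ge P^t(\bo,A)\ge\PP(\tau_{n-1}>t)$.

Lemma \ref{lem:gamma} now gives \eqref{eq:main}. For \eqref{eq:linear}, let $N_t$ be Poisson with mean $t$. Markov's inequality gives
\[
\PP(G_n>4n)\le\frac14,\qquad \PP(G_{n-1}\le t)=\PP(N_t\ge n-1)\le\frac{t}{n-1}.
\]
So $d(4n)\le1/4$, while $d(t)>1/4$ for $t<\frac34(n-1)$.

Finally, \eqref{eq:main} places $\tmix(\eps)$ between the $(1-\eps)$-quantiles of $G_{n-1}$ and $G_n$. By the central limit theorem, both quantiles equal $n+\Phi^{-1}(1-\eps)\sqrt n+o(\sqrt n)$. This proves \eqref{eq:cutoff}.
\end{proof}

\begin{remark}\rm
The lower bound remains valid if only strictly positive initial gaps are allowed. Start from $\by=(\delta,\dots,\delta)$. On $\{\tau_{n-1}>t\}$, Lemma \ref{lem:couple} gives $X_{n-1}^\by(t)\le0$, and so $Y_{n-1}^\by(t)\le(n-1)\delta$. Under $\pi_n$, the last gap is this small with probability at most $(n-1)\delta$. Now let $\delta\downarrow0$.
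\end{remark}

\end{document}
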